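\documentclass{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\R}{\mathbf R}
\newcommand{\F}{\mathbf F}
\newcommand{\A}{\mathbf A}
\newcommand{\Proj}{\mathbf P}
\newcommand{\Fbar}{\overline{\mathbf F}_q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\spin}{spin}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Nm}{Nm}

\title{On the distribution of $\ell$-torsion in degree $\ell$ superelliptic Jacobians over small finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

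\begin{document}

\begin{abstract}
Li, Love and Stubley bounded the rational $\ell$-torsion in the Jacobian of $y^\ell=f(x)$, for $f$ irreducible over $\F_q$, in terms of a set of power residue conditions on $f$. We find the joint distribution of these conditions as $\deg f\to\infty$, with a power saving and with no assumption that $q$ is large. For every $q\ge3$ of even order modulo $\ell$, this gives the exact proportion of curves whose $\ell$-rank is minimal. The main step is an unconditional equidistribution theorem for the joint spins of primes in constant field extensions of $\F_q(x)$. We prove it by estimating the cohomology of configuration spaces in which no point is a small Frobenius power of another.
\end{abstract}

\maketitle

\section{Introduction}

When a prime $\ell$ divides the degree of an extension of global fields, the $\ell$-part of the class group falls outside the original Cohen--Lenstra heuristics. Among the simplest examples are the Kummer extensions with a prime radicand. Over $\Q$ these are the fields $\Q(\sqrt[\ell]{N})$, whose class groups are tied to Mazur's Eisenstein ideal \cite{CE,WWE,SS}. Over $\F_q(x)$ they are the function fields of the curves $y^\ell=f(x)$ with $f$ irreducible.

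Li, Love and Stubley \cite{LLS} bounded the $\ell$-rank of the class groups of these curves in terms of power residue conditions on $f$, and left open how often each rank occurs. Their conditions ask whether certain products of conjugates of a prime are $\ell$-th powers modulo that same prime. The relevant Kummer extension therefore moves with the prime, and the Chebotarev theorem does not apply. In this paper we determine how the conditions are distributed. Here is one consequence.

\begin{theorem}\label{thm:example}
Let $\ell\ge5$ be prime and let $q\ge3$ be a prime power that is a primitive root modulo $\ell$. There is $\delta>0$ such that, for $d$ divisible by $\ell-1$ and coprime to $\ell$, the proportion of monic irreducible $f\in\F_q[x]$ of degree $d$ for which the degree zero class group of $\F_q(x,\sqrt[\ell]{f})$ has cyclic $\ell$-part is
\[\left(1-\frac1\ell\right)^{(\ell-3)/2}+O(q^{-\delta d}).\]
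\end{theorem}

Geometric proofs of such statements usually need $q$ to be large in terms of $\ell$. Here $q$ may equal $3$, whatever the size of $\ell$. In particular our results cover the case $q=3$, $\ell=7$ that was explored numerically in \cite{LLS}; see Table~\ref{tab:data}.

\begin{table}[h]
\begin{tabular}{r|cccc}
$\cT$ & $\{1\}$ & $\{1,3,4\}$ & $\{1,2,5\}$ & $\{1,2,3,4,5\}$\\
$7$-rank & $1$ & $3$ & $3$ & $3$ or $5$\\ \hline
limiting density & $36/49\approx.735$ & $6/49\approx.122$ & $6/49\approx.122$ & $1/49\approx.020$\\
observed, $d=12$ & $.750$ & $.115$ & $.109$ & $.026$
\end{tabular}
\caption{The case $q=3$, $\ell=7$. The set $\cT$ is defined in Section~\ref{sec:main}. The last row comes from the $7404$ isomorphism classes in \cite[Table 2]{LLS}.}\label{tab:data}
\end{table}

\subsection{Main results}\label{sec:main}

Let $\ell$ be an odd prime not dividing $q$, and let $\gamma$ be the order of $q$ modulo $\ell$. For $f\in\F_q[x]$ monic and irreducible of degree $d$, let $r_\ell(f)$ be the dimension of $J[\ell](\F_q)$, where $J$ is the Jacobian of $y^\ell=f(x)$. As in \cite{LLS}, we take $d$ coprime to $\ell$. If $\gamma\le2$ then $r_\ell(f)$ depends only on $\ell,q,d$ \cite[Theorem 1.1]{LLS}, so we assume $\gamma\ge3$.

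Suppose $\gamma\mid d$. Over $\F_{q^\gamma}$ we have $f=f_1\cdots f_\gamma$, where $f_{i+1}$ is obtained by raising the coefficients of $f_i$ to the $q$-th power. Following \cite{LLS}, put
\[h_\nu=\prod_{i=1}^\gamma f_i^{\,q^{(i-1)(\gamma-\nu)}-1},\qquad
\cT(f)=\{1\}\cup\{2\le\nu\le\gamma-1: h_\nu\text{ is an $\ell$-th power modulo }f_1\}.\]
By \cite[Theorem 1.6]{LLS},
\begin{equation}\label{eq:LLS}
r_\ell(f)\le|\cT(f)|\frac{\ell-1}{\gamma},\qquad r_\ell(f)\equiv|\cT(f)|\frac{\ell-1}{\gamma}\pmod 2.
\end{equation}
The involution $\nu\mapsto\gamma+1-\nu$ of $\{2,\dots,\gamma-1\}$ has $\rho=\lfloor(\gamma-1)/2\rfloor$ orbits, and $\cT(f)\setminus\{1\}$ is a union of orbits. We show that the orbits occur independently, each with probability $1/\ell$. Set
\begin{equation}\label{eq:n}
n=\begin{cases}6\gamma&\text{if }q=2,\\
2\gamma&\text{if }(q,\gamma)\in\{(3,3),(3,5),(3,7),(4,3)\},\\
\gamma&\text{otherwise.}\end{cases}
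\end{equation}
In the next three statements $q$ and $\ell$ are fixed, and $d$ runs through the multiples of $n$ coprime to $\ell$. Proportions are taken among monic irreducible polynomials of degree $d$, and $\delta>0$ depends only on $q$ and $\ell$.

\begin{theorem}\label{thm:T}
Let $T$ be the union of $\{1\}$ and $k$ orbits. The proportion of $f$ with $\cT(f)=T$ is
\[\ell^{-k}(1-\ell^{-1})^{\rho-k}+O(q^{-\delta d}).\]
\end{theorem}

\begin{theorem}\label{thm:rank}
The average of $r_\ell(f)$ is at most $\bigl(1+\frac{\gamma-2}{\ell}\bigr)\frac{\ell-1}{\gamma}+O(q^{-\delta d})$. If $\gamma$ is even, then $r_\ell(f)\ge\frac{\ell-1}{\gamma}$ for every $f$, and the proportion of $f$ for which equality holds is
\[(1-\ell^{-1})^{(\gamma-2)/2}+O(q^{-\delta d}).\]
\end{theorem}

Theorem~\ref{thm:example} is the case $\gamma=\ell-1$. In that case the average rank is eventually below $2$, although \eqref{eq:LLS} allows ranks up to $\ell-2$.

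\begin{corollary}\label{cor:small}
Suppose $\gamma=\ell-1$.
\begin{enumerate}
\item[(a)] If $\ell=5$, the ranks $1$ and $3$ have densities $4/5$ and $1/5$.
\item[(b)] If $\ell=7$, rank $1$ has density $36/49$. The lower and upper densities of rank $3$ lie between $12/49$ and $13/49$.
\end{enumerate}
\end{corollary}
\begin{proof}
The rank is $1$ exactly when $\cT(f)=\{1\}$, by Lemma~\ref{lem:minimal} below. By \eqref{eq:LLS} it is then $3$ whenever $|\cT(f)|=3$. Now apply Theorem~\ref{thm:T}.
\end{proof}

For $\ell=5$, the rank is independent of $f$ unless $\gamma=4\mid d$ \cite[Corollary 1.7]{LLS}. So part (a) completes the distribution of the $5$-rank for every $q\ge3$ prime to $5$.

\begin{remark}
We do not obtain the full distribution of the rank for $\ell\ge7$, because $\cT(f)$ need not determine it. When $\gamma=\ell-1$, the undetermined $f$ have $|\cT(f)|\ge5$, and these have density at most $\binom\rho2\ell^{-2}<1/8$. We also expect that the extra factors in the first two lines of \eqref{eq:n} are unnecessary.
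\end{remark}

\subsection{Results on spins of primes}\label{sec:spin}

From here to the end of Section~\ref{sec:primes} we work more generally. Let $n\ge3$ be any integer and $Q=q^n$. Let $\chi$ be a character of $\F_Q^\times$ of prime order $\ell$, with $\ell=2$ allowed, and set $\chi(0)=0$. Let $\sigma$ act on $\F_Q[x]$ by raising coefficients to the $q$-th power. For monic $a,b$, write $\Res(a,b)=\prod_{a(\alpha)=0}b(\alpha)$. The \emph{spins} of a monic irreducible $\pi\in\F_Q[x]$ are
\[\spin_j(\pi)=\chi(\Res(\pi,\sigma^j\pi)).\]
Thus $\spin_j(\pi)$ is the $\ell$-th power residue symbol of $\sigma^j\pi$ modulo $\pi$. By reciprocity, $\spin_j$ determines $\spin_{n-j}$.

Fix a nonempty set $I^+$ of integers in the range $0<j<n/2$, and exponents $1\le w_j\le\ell-1$ for $j\in I^+$. Put
\[I=I^+\cup\{0\}\cup(-I^+),\qquad D=|I|,\qquad \Theta=\sum_{j\in I}q^j.\]

\begin{theorem}\label{thm:spin}
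Suppose that
\begin{equation}\label{eq:cond}
\Theta e^{D/\Theta}<q^{n/2}\qquad\text{and}\qquad 3D\le q^{n/2}.
\end{equation}
Then there is $\delta>0$ such that
\[\sum_{\deg\pi=m}\ \prod_{j\in I^+}\spin_j(\pi)^{w_j}\ll Q^{(1-\delta)m}.\]
Condition \eqref{eq:cond} holds for every $I^+$ when $q\ge3$ and $(q,n)\notin\{(3,3),(3,5),(3,7),(4,3)\}$. For all such $(q,n)$, the spins with $0<j<n/2$ are therefore jointly equidistributed among the $\ell$-th roots of unity.
\end{theorem}

\subsection{Results from \'etale cohomology}\label{sec:cohom}

The hard part of Theorem~\ref{thm:spin} is to bound the corresponding sum over all monic $g\in\F_Q[x]$ of degree $m$. The usual parameter space for this sum has dimension $nm$ over $\F_q$, with one coordinate for each root of each conjugate of $g$. We use instead a space of dimension $m$ over $\F_Q$, and regard $g\mapsto\sigma^jg$ as a purely inseparable morphism.

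For a finite set $Z\subset\Fbar$, define
\[X_m(Z)=\{x\in\A^m: x_s\notin Z\text{ for all }s,\ \ x_t\ne x_s^{q^j}\text{ for }s\ne t,\ j\in I^+\cup\{0\}\}.\]
The symmetric group $S_m$ acts freely, and we put $Y_m(Z)=X_m(Z)/S_m$. For $c:Z\to\Z/\ell\Z$, let $\cL_c$ be the Kummer $\overline\Q_\ell$-sheaf on $X_m(Z)$ attached to $\chi$ and the function
\begin{equation}\label{eq:Phi}
\prod_{s\ne t}\prod_{j\in I^+}(x_t-x_s^{q^j})^{w_j}\cdot\prod_s\prod_{z\in Z}(x_s-z)^{c(z)}.
\end{equation}
All cohomology is taken over $\Fbar$.

\begin{proposition}\label{prop:betti}
Assume \eqref{eq:cond}. There are $u>q^{-n/2}$ and $C>0$ such that, for all $m$ and $Z$,
\[\sum_{i\ge0}\dim H_c^{2m-i}(Y_m(Z),\F_\ell)\,u^i\le Ce^{|Z|}.\]
\end{proposition}

\begin{proposition}\label{prop:vanish}
For all $m,Z,c$, we have $H_c^{2m-i}(X_m(Z),\cL_c)=0$ when $i<(m-1)/3$.
\end{proposition}

Roughly, the $i$-th Betti number grows like $\Theta^i$, while Deligne's theorem saves a factor $q^{-n/2}$ for each step in $i$. Reciprocity lets us use only exponents $j<n/2$, so for even $n$ we have $\Theta<q^{n/2}/(q-1)$. This margin is the reason that small $q$ can be reached. At $q=3$ it is only a factor of about $2$, so Proposition~\ref{prop:betti} requires a careful count.

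\subsection{Prior work}

For $\Q(\sqrt[\ell]N)$, the counterparts of the conditions defining $\cT(f)$ are those of Schaefer and Stubley \cite{SS}. They extend the invariant of Merel \cite{Merel}, which Calegari and Emerton \cite{CE} connected with the class group.

Spins of prime ideals were introduced by Friedlander, Iwaniec, Mazur and Rubin \cite{FIMR}, who asked for their joint distribution. Koymans and Milovic \cite{KM} proved joint equidistribution in number fields, assuming a conjecture on short character sums. With $\ell=2$, Theorem~\ref{thm:spin} is an unconditional analogue of \cite[Theorems 1 and 2]{KM} for $\F_{q^n}(x)/\F_q(x)$. We follow these papers in reducing to linear and bilinear sums, and our bilinear estimate is of the standard kind. The treatment of the linear sums is new.

The method of \cite{KM} needs character sums whose length is the $1/(n|I^+|)$ power of the modulus. Sawin and Shusterman \cite{SawSh} bound such sums over $\F_q[x]$ when $q>e^2n^2|I^+|^2$, a threshold of order $\ell^4$ in the setting of Theorem~\ref{thm:example}. Ellenberg and Shusterman \cite{ES} obtain cancellation in related sums, including sums over primes, from the homology of braid groups, again for large $q$; see also Ma \cite{Ma}.

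Several of our tools come from the theory of hyperplane arrangements. These are gain graphs \cite{Zas}, the Orlik--Solomon resolution \cite{Loo}, the bases of Bj\"orner and Wachs \cite{BW}, the bounding of twisted Betti numbers by Betti numbers modulo $\ell$ \cite{PS}, and the use of Artin vanishing on the complement of a divisor with nontrivial monodromy \cite{CDO}.

\section{Structure of the configuration spaces}\label{sec:structure}

In this section we bound the Betti numbers of $Y_m(Z)$ in terms of the homology of finite groups.

\subsection{Notation and setup}

In this section and the next we assume \eqref{eq:cond}, and we use the following notation.
\begin{itemize}
\item $u>q^{-n/2}$ is a fixed real number and $K=1/(1-u)$. We require
\begin{equation}\label{eq:u}
u<\tfrac18,\qquad u<\Theta^{-1}e^{-D/\Theta},\qquad Du\sqrt K<e^{-1}.
\end{equation}
Such a $u$ exists because these inequalities hold at $u=q^{-n/2}$. Indeed $q^{-n/2}\le1/(3D)\le1/9$, and so $Du\sqrt K\le1/\sqrt8<1/e$ at that value.
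\item For a finite group $\Gamma$ and a finite $\F_\ell[\Gamma]$-module $M$,
\[P(\Gamma,M)=\sum_{p\ge0}\dim H_p(\Gamma,M)\,u^p.\]
\item For a central real hyperplane arrangement $\cA$, the space $M(\cA)$ is the dual of the top degree part of its Orlik--Solomon algebra over $\F_\ell$.
\end{itemize}
We recall three facts about the Orlik--Solomon algebra \cite[\S\S3.1, 4.5]{OT}. It is spanned by monomials indexed by independent sets of hyperplanes. It is the direct sum, over the flats, of the top degree parts for the subarrangements of hyperplanes containing each flat, and it is exact under the boundary map $\partial$ unless $\cA$ is empty. Finally, its top degree part is naturally the top reduced homology of the proper part of the intersection lattice.

\subsection{Layers}

The complement of $X_m(Z)$ in $\A^m$ is a union of hypersurfaces. We record $x_t=x_s^{q^j}$ as an edge from $s$ to $t$ with \emph{gain} $j$, or equivalently an edge from $t$ to $s$ with gain $-j$. Two vertices can thus be joined in $D$ ways. We record $x_s=z$ as a half-edge at $s$ labeled $z$.

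A set $E$ of hypersurfaces becomes a graph on $\{1,\dots,m\}$. A component of this graph is \emph{balanced} if it has no half-edge and all its cycles have total gain zero. A \emph{layer} is a connected component of an intersection $\bigcap E$, with its reduced structure. We count $\A^m$ itself as a layer.

To the hypersurfaces $x_t=x_s^{q^j}$ and $x_s=z$ we attach the hyperplanes $y_t=2^jy_s$ and $y_s=0$ in $\R^m$. If $W$ is a layer or a point of $\A^m$, let $\cA_W$ be the real arrangement attached to the hypersurfaces containing $W$, and put $M_W=M(\cA_W)$. Distinct hypersurfaces containing $W$ give distinct hyperplanes.

\begin{lemma}\label{lem:layers}
Every layer is a product of a point and of curves of the form
\begin{equation}\label{eq:block}
\{(\xi^{q^{e_s}})_{s\in V}:\xi\in\A^1\},\qquad \min_{s\in V}e_s=0,
\end{equation}
on disjoint sets of coordinates $V$. In particular it is an affine space. For $x\in\A^m(\Fbar)$, the layers through $x$ correspond bijectively to the flats of $\cA_x$. This bijection preserves dimension and the set of hypersurfaces containing a layer.
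\end{lemma}
\begin{proof}
The equations of a spanning tree in a component of $E$ cut out a curve \eqref{eq:block}, because Frobenius is bijective on $\Fbar$. If the component is balanced, its other equations follow from these. Otherwise they leave finitely many points, since a half-edge determines $\xi$ and a cycle of gain $N\ne0$ says that $\xi\in\F_{q^{|N|}}$. This proves the first claim.

The real equations likewise cut out a line for each balanced component and zero for each other component. So if all members of $E$ pass through $x$, the component of $\bigcap E$ through $x$ has the same dimension as the corresponding flat. Layers are irreducible, so another hypersurface through $x$ contains this component exactly when adding it to $E$ does not lower the dimension. The same criterion holds for flats, and the second claim follows.
\end{proof}

\begin{lemma}\label{lem:resolution}
Let $\Gamma_W\subset S_m$ be the stabilizer of a layer $W$. Then
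\[\sum_i\dim H_c^{2m-i}(Y_m(Z),\F_\ell)\,u^i\le\sum_{W\bmod S_m}u^{\codim W}P(\Gamma_W,M_W).\]
\end{lemma}
\begin{proof}
Consider the $S_m$-equivariant complex of sheaves on $\A^m$ whose term in degree $k$ is
\[\bigoplus_{\codim W=k}M_W\otimes\F_{\ell,W}.\]
The differential is the dual of $\partial$ tensored with restriction. By Lemma~\ref{lem:layers}, the stalk at $x$ is the dual of the Orlik--Solomon complex of $\cA_x$. Hence the complex resolves the extension by zero of $\F_\ell$ from $X_m(Z)$.

A layer of codimension $k$ has compactly supported cohomology $\F_\ell$ in degree $2m-2k$ and none elsewhere, and its stabilizer acts trivially on this group. So $R\Gamma_c(X_m(Z),\F_\ell)$ is a successive extension, in the derived category of $\F_\ell[S_m]$-modules, of the modules $\bigoplus_{\codim W=k}M_W$ placed in degree $2m-k$. Since $S_m$ acts freely,
\[R\Gamma_c(Y_m(Z),\F_\ell)=\F_\ell\otimes^L_{\F_\ell[S_m]}R\Gamma_c(X_m(Z),\F_\ell).\]
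The $p$-th group homology of the $k$-th module lies in degree $2m-k-p$. Shapiro's lemma completes the proof.
\end{proof}

\subsection{A criterion for freeness}

The order of $\Gamma_W$ is often divisible by $\ell$, so its higher homology cannot be ignored. The next lemma removes it for the part of the count that must be most accurate.

\begin{lemma}\label{lem:free}
Let $\cA$ be an arrangement of rank $k$ in $\R^k$ whose hyperplanes have the form $y_s=0$ or $y_t=\lambda y_s$ with $\lambda>0$. Suppose $\Gamma\subset S_k$ preserves $\cA$ and is generated by transpositions $(s\ t)$ with $\{y_s=y_t\}\in\cA$. Then $M(\cA)$ is a free $\F_\ell[\Gamma]$-module.
\end{lemma}
\begin{proof}
Every one-dimensional flat is spanned by a vector with nonnegative entries. It therefore meets the affine hyperplane $H=\{\sum y_s=1\}$, so $H$ is generic for $\cA$. By \cite[Theorem 4.2]{BW}, the top homology of the proper part of the intersection lattice has a basis indexed by the chambers that meet $H$ in a nonempty bounded set. The basis element of a chamber is the cycle formed from its faces, and is canonical up to sign.

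Since $\Gamma$ preserves $H$, it permutes this basis up to sign. It does so freely, because a reflection group acts freely on the chambers of any arrangement that it preserves and that contains its mirrors. The homology is therefore a free module, and so is its dual.
\end{proof}

\section{Counting layers}\label{sec:count}

In this section we prove Proposition~\ref{prop:betti}. By Lemma~\ref{lem:layers}, a layer consists of a \emph{fixed part}, on which the coordinates are constant, and of \emph{blocks} \eqref{eq:block}. We count the two separately. We will need an elementary estimate, which is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:homology}
Let $\Gamma\to S_r$ be a surjection of finite groups, with $r\ge1$, and let $M$ be a finite $\F_\ell[\Gamma]$-module. The following hold for any $0<u<1$, with $K=1/(1-u)$.
\begin{enumerate}
\item[(a)] If $N$ is the kernel, then $P(\Gamma,M)\le K^{r-1}P(N,M)$.
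\item[(b)] If $M$ is free over the stabilizer in $\Gamma$ of $1\in\{1,\dots,r\}$, then $P(\Gamma,M)\le rK^{r-1}\dim M/|\Gamma|$.
\end{enumerate}
\end{lemma}

\subsection{The fixed part}

\begin{lemma}\label{lem:fixed}
Let $F$ be the sum of $u^kP(\Gamma_x,M_x)$ over all $k\ge0$ and all $S_k$-orbits of zero-dimensional layers $x\in\A^k$. Then $F\ll e^{|Z|}$.
\end{lemma}
\begin{proof}
If $x_s=x_t$ then $\{y_s=y_t\}\in\cA_x$. So Lemma~\ref{lem:free} applies to $\Gamma_x$, and $P(\Gamma_x,M_x)=\dim M_x/|\Gamma_x|$. Moreover $\dim M_x$ is at most the number of independent $k$-element subsets of $\cA_x$. Hence
\[F=\sum_k\frac{u^k}{k!}\sum_x\dim M_x\le\sum_k\frac{u^k}{k!}\sum_E\Bigl|\bigcap E\Bigr|,\]
where $E$ runs over the sets of $k$ hypersurfaces in $\A^k$ with no balanced component. Each component of such an $E$ is of one of two kinds. It may be a tree with one half-edge, which has one solution. Or it may have exactly one cycle, of gain $N\ne0$, and then it has $q^{|N|}$ solutions.

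Let $R$ be the exponential generating function of rooted labeled trees whose edges carry gains in $I$, evaluated at $u$. Then $R=ue^{DR}$. The series converges for $0\le u\le1/(eD)$, where it inverts the increasing function $t\mapsto te^{-Dt}$ on $[0,1/D]$. Since $\Theta\ge D$, \eqref{eq:u} gives $R<1/\Theta$.

Components of the first kind have generating function $|Z|R$. For the second kind, orient the cycle so that its gain is positive. The component is then a cyclic sequence of $r\ge2$ rooted trees, joined by edges with gains $j_1,\dots,j_r\in I$, and it has $q^{j_1+\dots+j_r}$ solutions. These components contribute at most $\sum_{r\ge1}(\Theta R)^r/r$. The exponential formula now gives
\[F\le\frac{e^{|Z|R}}{1-\Theta R}\ll e^{|Z|}.\qedhere\]
\end{proof}

\subsection{Blocks}

The \emph{type} $\tau$ of a block is the multiset of its exponents $e_s$. A block with $k$ coordinates is a layer of codimension $k-1$ in $\A^k$. Write $M_\tau$ for its module and $\Gamma_\tau$ for its stabilizer, which consists of the permutations preserving the exponents. Put $p_\tau=u^{k-1}P(\Gamma_\tau,M_\tau)$. This number does not depend on $Z$.

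\begin{lemma}\label{lem:blocks}
For the types with $k\ge2$ we have $Kp_\tau<1/2$ and $\sum_\tau p_\tau<\infty$.
\end{lemma}
\begin{proof}
Choose an exponent that occurs least often, say $r\ge1$ times, and a coordinate $v$ with this exponent. Then $\Gamma_\tau$ surjects onto $S_r$. After dividing each $y_s$ by $2^{e_s}$, the hyperplanes of the block all have the form $y_s=y_t$, and they include all those with $e_s=e_t$. Setting $y_v=0$ gives an arrangement of rank $k-1$ in $\R^{k-1}$ with the same intersection lattice. By Lemma~\ref{lem:free}, $M_\tau$ is free over the stabilizer of $v$. Lemma~\ref{lem:homology}(b) gives
\[p_\tau\le u^{k-1}rK^{r-1}\frac{\dim M_\tau}{|\Gamma_\tau|}.\]

If all exponents are equal, then $r=k$ and we have the braid arrangement, with $\dim M_\tau=(k-1)!$. In this case $p_\tau\le(uK)^{k-1}\le7^{1-k}$.

For the other types of size $k$ we have $r\le k/2$. The dimension of $M_\tau$ is at most the number of spanning trees among the hypersurfaces containing the block. There are $k^{k-2}D^{k-1}$ labeled trees with gains, and each determines one block. So the sum of $\dim M_\tau/|\Gamma_\tau|$ over the types of size $k$ is at most $k^{k-2}D^{k-1}/k!$. By \eqref{eq:u} and Stirling's inequality, the sum of $p_\tau$ over these other types is at most
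\[\frac{k^{k-1}}{2\cdot k!}\bigl(Du\sqrt K\bigr)^{k-1}\le\frac{e}{2\sqrt{2\pi}}\,k^{-3/2}<k^{-3/2}.\]
Both claims follow, since $K<8/7$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:betti}}

Up to $S_m$, a layer $W$ is determined by the orbit of its fixed part $x$ and by the number $r_\tau$ of blocks of each type with $k\ge2$. The remaining $r$ coordinates are blocks of size one. We have
\[\Gamma_W=\Gamma_x\times S_r\times\prod_\tau(\Gamma_\tau\wr S_{r_\tau}).\]
A hypersurface containing $W$ cannot join a block to a coordinate outside it. So $M_W$ is the external tensor product of $M_x$, the trivial $S_r$-module, and the modules $M_\tau^{\otimes r_\tau}$, in which $S_{r_\tau}$ permutes the factors with signs. By Lemma~\ref{lem:homology}(a) and the K\"unneth formula,
\[P(\Gamma_\tau\wr S_{r_\tau},M_\tau^{\otimes r_\tau})\le\bigl(K\,P(\Gamma_\tau,M_\tau)\bigr)^{r_\tau}.\]

Next we bound $P(S_r,\F_\ell)$ independently of $r$. Nakaoka \cite{Nak} proved that $H_p(S_r,\F_\ell)\to H_p(S_{r+1},\F_\ell)$ is always injective, and is bijective for $r\ge2p$. Lemma~\ref{lem:homology}(a), with $1/3$ in place of $u$, then gives
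\[\dim H_p(S_r,\F_\ell)\le\dim H_p(S_{2p},\F_\ell)\le3^p(3/2)^{2p}=(27/4)^p.\]
Since $u<1/8$, we get $P(S_r,\F_\ell)<7$.

The sum in Lemma~\ref{lem:resolution} is therefore at most
\[7F\prod_\tau(1-Kp_\tau)^{-1},\]
which is $O(e^{|Z|})$ by Lemmas~\ref{lem:fixed} and \ref{lem:blocks}.\qed

\section{Vanishing of cohomology}\label{sec:vanish}

In this section we prove Proposition~\ref{prop:vanish}. An \emph{orbit} here means an orbit of $z\mapsto z^q$ on $\Fbar$.

Our family of sheaves is closed under fixing coordinates. If we set $x_s=y$, the other coordinates range over $X_{m-1}(Z\cup\{y^{q^j}:j\in I\})$. The factors of \eqref{eq:Phi} involving both $x_s$ and $x_t$ become
\begin{equation}\label{eq:fix}
(x_t-y^{q^j})^{w_j}\qquad\text{and}\qquad(y-x_t^{q^j})^{w_j}=\pm(x_t-y^{q^{-j}})^{q^jw_j}.
\end{equation}
So $\cL_c$ restricts to some $\cL_{c'}$. We prove the following two statements together, by induction on $m$.
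\begin{itemize}
\item[$(\mathrm A_m)$] For all $Z$ and $c$, we have $H_c^i(X_m(Z),\cL_c)=0$ for $i>(5m+1)/3$.
\item[$(\mathrm B_m)$] If $c(z)\ne0$ for some $z$ whose orbit lies in $Z$, then $H_c^i(X_m(Z),\cL_c)=0$ for $i>5m/3$.
\end{itemize}
Statement $(\mathrm A_m)$ is Proposition~\ref{prop:vanish}. Both statements are clear for $m=0$. Let $m\ge1$, and assume that both hold for all smaller values.

\subsection{Proof of $(\mathrm A_m)$}

Let $p:X_m(Z)\to\A^1$ be the first projection. By $(\mathrm A_{m-1})$ on the fibers, $R^ip_!\cL_c=0$ for $i>(5m-4)/3$.

For all but finitely many $y\in\Fbar$, the orbit $O$ of $y$ is disjoint from $Z$ and has at least $n$ elements. The points $y^{q^j}$ with $j\in I$ are then distinct. Stratify the fiber over such a $y$ according to which of the other coordinates lie in $O$, and their values. The open stratum is $X_{m-1}(Z\cup O)$. By \eqref{eq:fix} its sheaf has $c'(y^{q^j})=w_j\ne0$ for $j\in I^+$, so $(\mathrm B_{m-1})$ applies. Each other nonempty stratum is covered by $(\mathrm A_{m'})$ for some $m'\le m-2$. Hence the fiber has no compactly supported cohomology above degree $5(m-1)/3$.

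It follows that the constructible sheaf $R^ip_!\cL_c$ has finite support for $i>5(m-1)/3$. The Leray spectral sequence then gives vanishing above degree $5(m-1)/3+2=(5m+1)/3$.

\subsection{Proof of $(\mathrm B_m)$}

Let $O\subset Z$ be the orbit of $z$. Let $V=(\Proj^1\setminus\{z\})^m$, let $\iota:V\to(\Proj^1)^m$ be the inclusion, and let $\Delta$ be its complement. Let $\cG$ be the extension by zero of $\cL_c$ to $V$. There is an exact sequence
\[H^{i-1}(\Delta,R\iota_*\cG)\to H^i_c(X_m(Z),\cL_c)\to H^i(V,\cG).\]
Since $V$ is affine, the last group vanishes for $i>m$ by Artin's theorem \cite[XIV, \S3]{SGA4}. It remains to show that $R\iota_*\cG$ has no cohomology on $\Delta$ above degree $5m/3-1$.

Stratify $\Delta$ by the set $A$ of coordinates lying in $O$ and by their values $y\in O^A$, at least one of which is $z$. With $b=|A|$, the stratum is $\Delta_y=\{y\}\times(\Proj^1\setminus O)^{m-b}$. For $s\in A$, $t\notin A$ and $j\in I^+\cup\{0\}$, consider the functions
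\[\frac{x_t-x_s^{q^j}}{x_t-y_s^{q^j}}\qquad\text{and}\qquad\frac{x_s-x_t^{q^j}}{y_s-x_t^{q^j}}.\]
Because $O$ is an orbit, they are regular on $\A^b\times(\Proj^1\setminus O)^{m-b}$, including where $x_t=\infty$. They equal $1$ on $\Delta_y$. On the neighborhood of $\Delta_y$ where they are all invertible, $X_m(Z)$ agrees with $X_b(Z)\times X_{m-b}(Z)$, and
\[\cG\simeq(\cG_1\boxtimes\cG_2)\otimes\mathcal M.\]
Here $\cG_1$ is the extension by zero of $\cL_c$ from $X_b(Z)$ to $(\A^1\setminus\{z\})^b$. The sheaf $\cG_2$ is the extension by zero of some $\cL_{c'}$ on $X_{m-b}(Z)$. The sheaf $\mathcal M$ is the Kummer sheaf of a product of the functions above, so it is lisse on the whole neighborhood and trivial on $\Delta_y$.

Let $\iota_1:(\A^1\setminus\{z\})^b\to\A^b$ be the inclusion. The projection formula and the K\"unneth formula for direct images \cite[4.2.7]{BBD} give
\[(R\iota_*\cG)|_{\Delta_y}\simeq(R\iota_{1*}\cG_1)_y\otimes\cG_2.\]
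If $b=1$, the stalk on the right is zero, because the monodromy at $z$ is nontrivial. If $b\ge2$, it lies in degrees at most $b$, by Artin's theorem for the affine morphism $\iota_1$. By $(\mathrm A_{m-b})$, the stratum then has no compactly supported cohomology above degree
\[b+\frac{5(m-b)+1}{3}\le\frac{5m}{3}-1.\]
Summing over the strata completes the induction.\qed

\section{From cohomology to sums over primes}\label{sec:primes}

We now prove Theorem~\ref{thm:spin}. Sums in this section run over monic polynomials in $\F_Q[x]$, and implied constants depend only on $q$, $n$ and $\ell$. With $\mu$ the M\"obius function, define
\begin{align*}
S(g)&=\mu^2(g)\prod_{j\in I^+}\chi(\Res(g,\sigma^jg))^{w_j},\\
B(g,a)&=\mathbf 1_{\gcd(g,a)=1}\prod_{j\in I^+}\chi\bigl(\Res(g,\sigma^ja)\Res(a,\sigma^jg)\bigr)^{w_j}.
\end{align*}
The resultant is multiplicative in each variable, so
\begin{equation}\label{eq:twisted}
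S(ag)=S(a)S(g)B(g,a).
\end{equation}

\subsection{Linear sums}

\begin{proposition}\label{prop:I}
Assume \eqref{eq:cond}. There is $0<\eta<1$ such that, for all $a$ and $m$,
\[\sum_{\deg g=m}S(ag)\ll e^{D\deg a}Q^{(1-\eta)m}.\]
\end{proposition}
\begin{proof}
If $g$ has roots $x_1,\dots,x_m$, then $\sigma^jg$ has roots $x_1^{q^j},\dots,x_m^{q^j}$. The resultants in $S(g)B(g,a)$ are polynomials over $\F_Q$ in the coefficients of $g$. In terms of the roots,
\[\Res(g,\sigma^jg)=\pm\prod_{s\ne t}(x_t-x_s^{q^j})\cdot\prod_s\prod_{z\in\F_{q^j}}(x_s-z),\]
and the resultants involving $a$ factor as in \eqref{eq:fix}. Put
\[Z=\bigcup_{j\in I^+}\F_{q^j}\cup\{\alpha^{q^j}:a(\alpha)=0,\ j\in I\},\]
so that $|Z|\le D\deg a+O(1)$. Then $Y_m(Z)$ is an open subset of the space of monic polynomials of degree $m$, defined over $\F_Q$. Its $\F_Q$-points are the $g$ with $S(g)B(g,a)\ne0$. On them, $S(g)B(g,a)$ is the trace function of a Kummer sheaf $\cL$ whose pullback to $X_m(Z)$ is geometrically some $\cL_c$.

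Let $b_i=\dim H_c^{2m-i}(Y_m(Z),\cL)$. This group is a direct summand of the corresponding group for $X_m(Z)$. So $b_i=0$ for $i<(m-1)/3$, by Proposition~\ref{prop:vanish}.

The sheaf $\cL$ has a $\Z_\ell[\zeta_\ell]$-lattice whose reduction modulo $1-\zeta_\ell$ is the constant sheaf $\F_\ell$. By universal coefficients, $b_i\le\dim H_c^{2m-i}(Y_m(Z),\F_\ell)$.

By Deligne's theorem \cite[3.3.4]{Del}, the eigenvalues of Frobenius on $H_c^{2m-i}$ have absolute value at most $Q^{m-i/2}$. The trace formula and Proposition~\ref{prop:betti} give
\[\Bigl|\sum_{\deg g=m}S(g)B(g,a)\Bigr|\le Q^m\sum_{i\ge(m-1)/3}b_i\,q^{-ni/2}\le Ce^{|Z|}Q^m\left(\frac{q^{-n/2}}{u}\right)^{(m-1)/3}.\]
Since $u>q^{-n/2}$, the result follows from \eqref{eq:twisted}.
\end{proof}

\subsection{Bilinear sums}

\begin{proposition}\label{prop:II}
If $M\ge N$ and $|\alpha_g|,|\beta_a|\le1$, then
\[\sum_{\deg g=M}\ \sum_{\deg a=N}\alpha_g\beta_aS(ag)\ll Q^{M+N-N/10}.\]
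\end{proposition}
\begin{proof}
By \eqref{eq:twisted} and Cauchy--Schwarz, the square of the absolute value of the sum is at most
\begin{equation}\label{eq:CS}
Q^M\sum_{\deg a_1=\deg a_2=N}\Bigl|\sum_{\deg g=M}\psi(g)\Bigr|,\qquad\psi(g)=B(g,a_1)\overline{B(g,a_2)}.
\end{equation}
We have
\[\Res(g,\sigma^ja)=(-1)^{\deg g\deg a}\Res(\sigma^ja,g),\qquad\Res(a,\sigma^jg)=\Res(\sigma^{-j}a,g)^{q^j}.\]
The signs cancel in $\psi$. So $\psi$ is a Dirichlet character modulo $\prod_{j\in I}\sigma^j(a_1a_2)$, which has degree $2DN$.

Write $\Nm a=\prod_{j=0}^{n-1}\sigma^ja\in\F_q[x]$. Suppose a prime of $\F_q[x]$ divides $\Nm a_1$ exactly once and does not divide $\Nm a_2$. It then has $n$ distinct prime factors over $\F_Q$, and exactly one of them, say $\pi$, divides $a_1$. The elements of $I$ are distinct modulo $n$. So for $j\in I^+$, the component of $\psi$ at $\sigma^j\pi$ is the $w_j$-th power of the $\ell$-th power residue symbol, which is nontrivial.

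Thus $\psi$ can be principal only if $\Nm a_1$ is a divisor of $\Nm a_2$ times a squarefull polynomial. There are $O(q^{nN/2})$ squarefull polynomials of degree at most $nN$ in $\F_q[x]$. By the divisor bound, $\psi$ is principal for at most $Q^{3N/2+o(N)}$ pairs $(a_1,a_2)$.

If $\psi$ is not principal, write $\sum_g\psi(g)t^{\deg g}=\exp(\sum_kc_kt^k/k)$. The trivial bound and Weil's Riemann hypothesis give $|c_k|\le\min(Q^k,2DN\,Q^{k/2})$. On the circle $|t|=Q^{-3/4}$ the series is therefore at most $e^{O(\sqrt N)}$ in absolute value. By Cauchy's formula, the inner sum in \eqref{eq:CS} is at most $Q^{3M/4+o(N)}$.

Altogether \eqref{eq:CS} is at most $Q^{2M+2N+o(N)}(Q^{-N/2}+Q^{-M/4})\ll Q^{2M+2N-N/5}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:spin}}

Let $\Lambda$ be the von Mangoldt function. Since $S$ vanishes on proper prime powers, the sum in the theorem is $m^{-1}\sum_{\deg g=m}\Lambda(g)S(g)$. Let $k=\lfloor\varepsilon m\rfloor$, and let the subscripts $\le$ and $>$ denote restriction to degrees at most $k$ and greater than $k$. Vaughan's identity reads
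\[\Lambda_>=\mu_\le*\deg-\mu_\le*\Lambda_\le*1+\mu_>*(\Lambda_>*1).\]
Both $\mu_\le*\Lambda_\le$ and $\Lambda_>*1$ are bounded in absolute value by the degree. By Proposition~\ref{prop:I} with $\deg a\le2k$, the first two terms contribute $O(m^2(e^DQ)^{2k}Q^{(1-\eta)m})$. By Proposition~\ref{prop:II}, the third contributes $O(m^2Q^{m-k/10})$. A small fixed $\varepsilon>0$ gives the power saving.

It remains to check \eqref{eq:cond} for the stated pairs $(q,n)$. The function $\Theta e^{D/\Theta}$ increases with both variables when $\Theta\ge D$. So we may take $I=\{-h,\dots,h\}$, where $h=\lfloor(n-1)/2\rfloor$. Then $\Theta<q^{h+1}/(q-1)$, and the ratio $D/\Theta$ decreases as $q$ or $h$ increases.

If $n$ is even, then $n/2=h+1$, and it suffices that $e^{D/\Theta}\le q-1$. This holds for $q\ge3$, since $D/\Theta\le9/13<\log2$.

If $n$ is odd, it suffices that $e^{D/\Theta}\le(q-1)/\sqrt q$. There are three cases:
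\[\begin{array}{lll}
q\ge5: & D/\Theta\le15/31, & e^{15/31}<4/\sqrt5;\\
q=4,\ n\ge5: & D/\Theta<1/4, & e^{1/4}<3/2;\\
q=3,\ n\ge9: & D/\Theta<1/13, & e^{1/13}<2/\sqrt3.
\end{array}\]
The inequality $3(2h+1)\le q^{n/2}$ is immediate in every case.

Finally, one of the spins can be zero only if $\pi$ has coefficients in a proper subfield of $\F_Q$. This excludes $O(Q^{m/2})$ primes. Joint equidistribution now follows from orthogonality of characters.\qed

\section{Consequences of equidistribution}\label{sec:consequences}

We return to the setting of Section~\ref{sec:main}, with $\ell$ odd and $n$ given by \eqref{eq:n}.

\subsection{Proof of Theorem~\ref{thm:T}}

Let $Q=q^n$ and $m=d/n$. Each irreducible $f$ of degree $d$ is the norm of exactly $n$ primes $\pi\in\F_Q[x]$ of degree $m$. All but $O(Q^{m/2})$ primes of degree $m$ arise in this way. We may therefore count $\pi$ in place of $f$, labeling the factors of $f$ so that $\pi\mid f_1$.

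Fix a surjective homomorphism $\lambda:\F_Q^\times\to\F_\ell$. For nonzero $j\in\Z/n\Z$, put $t_j=\lambda(\Res(\pi,\sigma^j\pi))$. Applying $\sigma^j$ to $\Res(\pi,\sigma^{-j}\pi)$ gives $\pm\Res(\pi,\sigma^j\pi)$. As $\ell$ is odd, it follows that
\begin{equation}\label{eq:recip}
t_{-j}=q^{-j}t_j.
\end{equation}

A nonzero element of the residue field $\F_{q^d}$ is an $\ell$-th power exactly when $\lambda$ vanishes on its norm to $\F_Q$. The norm of $\sigma^j\pi\bmod\pi$ is $\Res(\pi,\sigma^j\pi)$, and $f_{i+1}$ is the product of the $\sigma^j\pi$ with $j\equiv i\pmod\gamma$. Hence, for $2\le\nu\le\gamma-1$,
\[\nu\in\cT(f)\iff L_\nu:=\sum_{j\ne0}(q^{-j\nu}-1)t_j=0.\]
A term with $j=n/2$ contributes nothing: either $q^{n/2}=1$ in $\F_\ell$ and its coefficient vanishes, or $q^{n/2}=-1$ and $t_{n/2}=0$ by \eqref{eq:recip}. So
\[L_\nu=\sum_{0<j<n/2}\bigl(q^{-j\nu}+q^{-j(1-\nu)}-1-q^{-j}\bigr)t_j.\]
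In particular $L_\nu=L_{\gamma+1-\nu}$. The values $\nu=2,\dots,\rho+1$ represent the orbits. It suffices to show that $(L_2,\dots,L_{\rho+1})$ is equidistributed in $\F_\ell^\rho$, with a power saving.

Let $(b_\nu)\in\F_\ell^\rho$ be nonzero. Then $\sum_\nu b_\nu L_\nu=\sum_{0<j<n/2}w_jt_j$, where
\[w_j=\sum_\nu b_\nu\bigl(q^{-j\nu}+q^{-j(1-\nu)}-1-q^{-j}\bigr).\]
Regard $w$ as a function on $\Z/\gamma\Z$. The character $j\mapsto q^{-j\nu}$ occurs in it with coefficient $b_\nu$ or $2b_\nu$. So $w\ne0$, by linear independence of characters. We also have $w_0=0$ and $w_{-j}=q^jw_j$, which forces $w_{\gamma/2}=0$ when $\gamma$ is even. Hence $w_j\ne0$ for some $0<j<\gamma/2$, and the set $I^+=\{0<j<n/2:w_j\ne0\}$ is nonempty.

If $q\ge3$, then \eqref{eq:cond} holds by Theorem~\ref{thm:spin} and the choice of $n$. If $q=2$, then $n=6\gamma$ and $2\gamma\notin I^+$. Thus $\Theta<2^{3\gamma}-2^{2\gamma}$ and $D<6\gamma$. Using $e^t\le1+2t$ on $[0,1]$ and $\gamma\ge3$, we find
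\[\Theta e^{D/\Theta}\le\Theta+2D<2^{3\gamma}-2^{2\gamma}+12\gamma<2^{3\gamma},\]
and $3D<18\gamma<2^{3\gamma}$. So \eqref{eq:cond} holds in this case too.

Apply Theorem~\ref{thm:spin} with $\chi=\zeta_\ell^\lambda$, where $\zeta_\ell$ is a primitive complex $\ell$-th root of unity. It shows that every nontrivial character of $\F_\ell^\rho$ has average $O(q^{-\delta d})$ on $(L_2,\dots,L_{\rho+1})$, for some $\delta>0$. Orthogonality completes the proof.\qed

\subsection{Proof of Theorem~\ref{thm:rank}}

By Theorem~\ref{thm:T}, the average of $|\cT(f)|$ is $1+(\gamma-2)/\ell+O(q^{-\delta d})$. The first claim follows from \eqref{eq:LLS}. The other claims follow from the case $k=0$ of Theorem~\ref{thm:T} and the next lemma.

\begin{lemma}\label{lem:minimal}
Suppose that $\gamma\ge4$ is even, $\gamma\mid d$ and $\ell\nmid d$. Then $r_\ell(f)\ge(\ell-1)/\gamma$, with equality if and only if $\cT(f)=\{1\}$.
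\end{lemma}
\begin{proof}
Li, Love and Stubley attach to each $\nu\in\{1,\dots,\gamma-1\}$ a \emph{rooftop height} $k_\nu\in\{1,\dots,\ell-1\}$. By \cite[Theorem 1.9, Proposition 1.10, Theorems 1.11--1.13]{LLS}, the heights have the following properties.
\begin{enumerate}
\item[(i)] We have $r_\ell(f)=\sum_\nu c_\nu$, where $c_\nu$ counts the integers $1\le k\le k_\nu$ with $k\equiv\nu+1\pmod\gamma$.
\item[(ii)] We have $k_\nu\not\equiv\nu\pmod\gamma$. The integers $\nu-k_\nu$, for $\nu$ with $k_\nu<\ell-1$, are distinct.
\item[(iii)] The map $\nu\mapsto k_\nu-\nu\bmod\gamma$ is an involution of $\{\nu:k_\nu<\ell-1\}$, and $k_\nu$ is odd at each fixed point.
\item[(iv)] We have $k_\nu\ge2$ if and only if $\nu\in\cT(f)$.
\end{enumerate}
A fixed point in (iii) would have $k_\nu\equiv2\nu\pmod\gamma$, making $k_\nu$ even. So the involution has no fixed points. Since $\gamma-1$ is odd, some $\nu_0$ has $k_{\nu_0}=\ell-1$. Then $c_{\nu_0}=(\ell-1)/\gamma$, which proves the lower bound. If $\cT(f)=\{1\}$, equality follows from \eqref{eq:LLS}.

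Conversely, suppose equality holds. For $\nu\ne\nu_0$ we have $c_\nu=0$, so $k_\nu\le\nu$, and then $k_\nu<\nu$ by (ii). This forces $\nu_0=1$. For $\nu=2,\dots,\gamma-1$, the integers $\nu-k_\nu$ are distinct and satisfy $1\le\nu-k_\nu\le\nu-1$. Induction on $\nu$ gives $k_\nu=1$ for all $\nu\ge2$. By (iv), $\cT(f)=\{1\}$.
\end{proof}

\appendix
\section{Proof of Lemma~\ref{lem:homology}}\label{app}

We use induction on $r$. Both parts are clear for $r=1$, so let $r\ge2$. Let $V_b$ be the $b$-th exterior power of the permutation module $\F_\ell^r$. The augmented chain complex of a simplex is an exact sequence
\[0\to\mathrm{sgn}\to V_{r-1}\to\dots\to V_1\to\F_\ell\to0.\]
Splice this sequence with its twists by powers of $\mathrm{sgn}$. The result is a resolution of $\F_\ell$ with $V_b\otimes\mathrm{sgn}^t$ in degree $t(r-1)+b-1$, for $t\ge0$ and $1\le b\le r-1$.

Let $\Gamma_b\subset\Gamma$ be the preimage of $S_b\times S_{r-b}$. The module $V_b\otimes\mathrm{sgn}^t$ is induced from a character $\epsilon_{t,b}$ of $\Gamma_b$ that is trivial on $N$. Tensoring the resolution with $M$ and applying Shapiro's lemma gives
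\begin{equation}\label{eq:rec}
P(\Gamma,M)\le\sum_{t\ge0}\sum_{b=1}^{r-1}u^{t(r-1)+b-1}P(\Gamma_b,M\otimes\epsilon_{t,b}).
\end{equation}

For (a), apply the induction hypothesis to $\Gamma_b\to S_b$, and then to the map from its kernel onto $S_{r-b}$. This gives $P(\Gamma_b,M\otimes\epsilon_{t,b})\le K^{r-2}P(N,M)$. The powers of $u$ in \eqref{eq:rec} sum to $K$, which proves (a).

For (b), the module $M\otimes\epsilon_{t,b}$ is free over the stabilizer of $1$ in $\Gamma_b$. The induction hypothesis for $\Gamma_b\to S_b$ gives
\[P(\Gamma_b,M\otimes\epsilon_{t,b})\le bK^{b-1}\binom rb\frac{\dim M}{|\Gamma|}.\]
Since $1+uK=K$, we have
\[\sum_{b=1}^{r-1}b\binom rb(uK)^{b-1}=r\bigl((1+uK)^{r-1}-(uK)^{r-1}\bigr)=rK^{r-1}(1-u^{r-1}).\]
The sum over $t$ in \eqref{eq:rec} cancels the last factor, which proves (b).\qed

\end{document}
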